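\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tq}{\tilde q}
\newcommand{\Bin}{\operatorname{Bin}}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}

\title{Ramsey simplicity and the giant component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $H$ is \emph{$q$-Ramsey simple} if some minimal $q$-Ramsey graph for $H$ has a vertex of degree $q(\delta(H)-1)+1$, the least value allowed by the pigeonhole principle. Boyadzhiyska, Clemens, Das, and Gupta asked what happens for $G(n,p)$ with $p$ between $1/n$ and $\log n/n$, where the usual gadget constructions are unavailable.

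We prove that in this range $G(n,p)$ is a.a.s.\ $q$-Ramsey simple for every fixed $q$, and that for growing $q$ there is a phase transition at $p=1/n$. Above it, $G(n,p)$ is a.a.s.\ simple for all $q$ at once. For $p=c/n$ with $c<1$, with probability bounded away from zero, simplicity ends where the $q$-colour Ramsey number of the triangle reaches about $n$. The main step is a deterministic criterion for simplicity that applies to graphs with leaves and cut vertices.

\medskip
\noindent\textbf{Keywords:} Ramsey theory, random graphs, minimum degree, giant component
\end{abstract}

\section{Introduction}

\subsection{Minimum degrees of minimal Ramsey graphs}

Write $G\to_q H$ if every colouring of $E(G)$ with $q$ colours contains a monochromatic copy of $H$. Such a graph $G$ is \emph{$q$-Ramsey} for $H$, and it is \emph{minimal} if none of its proper subgraphs is $q$-Ramsey for $H$. Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL} began the study of $s_q(H)$, the least degree of a vertex in a minimal $q$-Ramsey graph for $H$.

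Fox and Lin~\cite{FL} noted that $s_q(H)\ge q(\delta(H)-1)+1$. When equality holds, $H$ is \emph{$q$-Ramsey simple}; isolated vertices of $H$ are always discarded before this definition is applied. Simplicity for $q+1$ colours implies simplicity for $q$ colours~\cite{BCDG}, so the behaviour of $H$ is described by
\[
\tq(H)=\sup\{q: H\text{ is $q$-Ramsey simple}\}.
\]

Szab\'o, Zumstein, and Z\"urcher~\cite{SZZ} proved that many bipartite graphs, including all forests, are simple, and conjectured that all bipartite graphs are $2$-Ramsey simple. Grinshpun~\cite{Gr} made the corresponding conjecture for triangle-free graphs; see also~\cite{GRS}. Results for non-bipartite graphs have mostly relied on \emph{signal senders}, gadgets that prescribe the colours of chosen edges. These are available for $3$-connected graphs~\cite{RS}, and were also used for cycles in~\cite{BCG}.

Leaves cause a particular difficulty. To prove $s_q(H)=1$, one needs a vertex $v$ at which a new pendant edge completes a copy of $H$ in every colour. But then the edges of a gadget attached at $v$ would complete such copies too. Graphs with leaves can indeed be far from simple: if $H$ is $K_t$ with a pendant edge, then $s_2(H)=t-1$~\cite{FGLPS}.

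\subsection{Random graphs}

Grinshpun~\cite{Gr} showed that $G(n,p)$ is asymptotically almost surely (a.a.s.) $2$-Ramsey simple for $\log n/n\ll p\ll n^{-2/3}$. Boyadzhiyska, Clemens, Das, and Gupta~\cite{BCDG} proved that a.a.s.\ $\tq(G(n,p))=\infty$ both in this range and for $p\ll 1/n$, whereas $\tq(G(n,p))$ is a.a.s.\ finite for $p\gg n^{-2/3}$. Their two positive results use, respectively, that the random graph is $3$-connected and that it is a forest. They asked~\cite[Question~6.1]{BCDG} what can be said about $\tq$ between these ranges, and in particular whether $G(n,p)$ is $2$-Ramsey simple there.

\subsection{Results}

The answer to the last question is yes. It would be natural to expect that $\tq=\infty$ throughout, since this holds on both sides of the gap, but that is false. Let $r_q(F)$ be the $q$-colour Ramsey number of $F$, and set
\[
t(n)=\max\{q:r_q(K_3)\le n\}.
\]

\begin{theorem}\label{thm:main}
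Let $H\sim G(n,p)$.
\begin{enumerate}[label=(\alph*)]
\item If $q$ is fixed and $\Omega(1/n)=p\ll n^{-2/3}$, then a.a.s.\ $H$ is $q$-Ramsey simple.
\item If $\varepsilon>0$ is fixed and $(1+\varepsilon)/n\le p\ll n^{-2/3}$, then a.a.s.\ $\tq(H)=\infty$.
\item If $p=c/n$ with $0<c<1$ fixed, then a.a.s.\ $\tq(H)\ge\lfloor\log n/(4\log\log n)\rfloor$. Moreover, each of the events
\[
\tq(H)=\infty\qquad\text{and}\qquad \tq(H)=t(n)+O(\log\log n)
\]
has probability bounded away from zero.
\end{enumerate}
\end{theorem}

The classical bounds $2^q<r_q(K_3)\le 3q!$ place $t(n)$ between $(1-o(1))\log n/\log\log n$ and $\log_2n$. The recent theorem that $r_q(K_3)=q^{\Theta(q)}$ (see~\cite[Section~1.1]{DS} and the reference given there) yields $t(n)=\Theta(\log n/\log\log n)$, so the a.a.s.\ bound in~(c) has the best possible order. The proofs below do not use that theorem.

For much of the new range in part~(b), the giant component has leaves. We deal with them by means of a deterministic criterion. In a subdivision of a graph $K$, the vertices of $K$ are the \emph{branch vertices}, and the paths replacing its edges are the \emph{branch paths}.

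\begin{definition}\label{def:pivot}
Let $b$ be a vertex of degree two in $H$ with neighbours $x$ and $y$, and let $\ell$ be the distance between $x$ and $y$ in $H-b$. We call $b$ a \emph{pivot} if there is a $3$-connected graph $K$ such that
\begin{enumerate}[label=(P\arabic*)]
\item $H$ contains a subdivision of $K$, but $H-b$ does not;
\item some subdivision of $K$ in $H$ with the fewest edges has a branch path shorter than $\ell$;
\item $\ell\ge3$, and neither $x$ nor $y$ lies in a triangle.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:pivot}
Let $H$ be a graph without isolated vertices that has a pivot $b$. If $\delta(H)=2$, or if the component of $b$ contains a leaf, then $H$ is $q$-Ramsey simple for every $q$.
\end{theorem}

For example, take a subdivision of a $3$-connected graph, of girth at least five, and attach arbitrary pendant trees, leaving at least one subdividing vertex with degree two. That vertex is a pivot: deleting it lowers the cycle rank, and every other route between its neighbours contains two whole branch paths. All these graphs therefore satisfy the two conjectures mentioned above, for any number of colours. The conjectures in general are not settled here.

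The method behind part~(a) also answers the first part of~\cite[Question~6.6]{BCDG}. Define $s_2(H_1,H_2)$ as before, now asking for a red $H_1$ or a blue $H_2$. The pair is \emph{simple} if the lower bound $\delta(H_1)+\delta(H_2)-1$ is attained.

\begin{theorem}\label{thm:asym}
Let $H_i\sim G(n,p_i)$, where $n^{-2}\ll p_1\ll n^{-1}$ and $\log n/n\ll p_2\ll n^{-1/2}$. Then a.a.s.\ the pair $(H_1,H_2)$ is simple.
\end{theorem}

\subsection{Organisation of the paper}

Section~\ref{sec:colours} develops a substitute for signal senders, and Section~\ref{sec:gnp} contains the facts needed about $G(n,p)$. The positive results are proved in Section~\ref{sec:simple}, and the upper bound in Theorem~\ref{thm:main}(c) in Section~\ref{sec:nonsimple}. Section~\ref{sec:end} describes what remains open.

\subsection{Notation}

All graphs are simple, colourings are of edges, and $q\ge2$. A colouring is \emph{$H$-free} if it has no monochromatic $H$. The order of the largest component of $H$ is $\lambda(H)$. When proving that a statement holds a.a.s., we pass freely to subsequences.

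\section{Prescribing colours}\label{sec:colours}

Throughout this section, $B$ is a fixed subdivision of a $3$-connected graph $K$. A \emph{shortening} of $B$ is a subdivision of $K$ in which no branch path is longer than the corresponding path in $B$. In particular, $B$ is a shortening of itself.

\begin{obs}\label{obs:cut}
Suppose a subdivision $B'$ of $K$ lies in $G_1\cup G_2$, where $G_1$ and $G_2$ share at most two vertices. Then one of the two graphs, say $G_1$, contains all branch vertices. The edges of $B'$ outside $G_1$, if there are any, form a single path between the two common vertices.
\end{obs}

\begin{proof}
The first assertion follows from $3$-connectivity. Every cycle in $B'$ has at least three branch vertices, so the edges outside $G_1$ form a forest. Only the common vertices can be leaves of this forest.
\end{proof}

\begin{definition}
A coloured graph is \emph{clean} if
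\begin{enumerate}[label=(C\arabic*)]
\item it contains no monochromatic shortening of $B$, and
\item no monochromatic path of length at most $e(B)$ joins the ends of an edge of another colour.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sum}
Let $G_1$ and $G_2$ be clean. If they meet in at most one vertex, or in a single edge that has the same colour in both, then $G_1\cup G_2$ is clean.
\end{lemma}

\begin{proof}
Suppose the union has a monochromatic shortening of $B$. By Observation~\ref{obs:cut}, we may assume it lies in $G_1$ apart from one path in $G_2$ joining the ends of the common edge $e$. By (C2) in $G_2$, the edge $e$ has the colour of this path. Replacing the path by $e$ gives a monochromatic shortening in $G_1$, a contradiction.

If a path and an edge $f\in E(G_1)$ violate (C2), the same replacement moves the path into $G_1$ without changing its ends or its colour. This is again a contradiction.
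\end{proof}

A \emph{forest of copies} of $F$ is a family of copies of $F$ that can be ordered so that each member meets the union of the earlier ones either in at most one vertex, or in exactly the two ends of an edge belonging to both. We use the girth Ramsey theorem in the following form.

\begin{theorem}[Reiher and R\"odl~\cite{RR}]\label{thm:girth}
For every graph $F$ and all $q,g\ge2$, there is a finite graph with a family $\mathcal F$ of copies of $F$ such that every $q$-colouring makes some member of $\mathcal F$ monochromatic, and every $\mathcal N\subseteq\mathcal F$ with $2\le|\mathcal N|\le g$ can be extended to a forest of copies by adding at most $|\mathcal N|-2$ members of $\mathcal F$.
\end{theorem}

In particular, two members of $\mathcal F$ meet in at most one vertex or in a common edge. Reiher, R\"odl, and Schacht~\cite{RRS} used this theorem to control the highly connected subgraphs of Ramsey graphs, and the next proof applies the same idea one colour at a time. The important feature is that nothing is attached to the vertices of the set $A$.

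\begin{lemma}\label{lem:force}
Let $B\subseteq H$, and suppose $H$ has a vertex $u$ in no triangle such that $H-u$ contains no shortening of $B$. Let $X$ be a clean $q$-coloured graph and let $A\subseteq V(X)$. Then there is a clean $q$-coloured graph $G$ with a family $\mathcal X$ of colour-preserving copies of $X$ such that:
\begin{enumerate}[label=(\roman*)]
\item in each member of $\mathcal X$, the vertices corresponding to $A$ belong to no other member and meet no further edges of $G$;
\item in every $H$-free $q$-colouring of the underlying graph of $G$, some member of $\mathcal X$ has its copy of $X-A$ coloured as in $X$, up to a permutation of the colours.
\end{enumerate}
\end{lemma}

\begin{proof}
For all distinct colours $i,j$, take a copy of $H$ in which the edges at $u$ have colour $i$ and the others have colour $j$. The assumptions on $u$ make these copies clean. Let $G^0$ be their disjoint union with $X$, and set $A^0=A$.

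For $i=1,\dots,q$, let $F$ be the graph formed by the colour-$i$ edges of $G^{i-1}-A^{i-1}$. Apply Theorem~\ref{thm:girth} with $g=e(B)+1$, and extend each member of $\mathcal F$ to a coloured copy of $G^{i-1}$, using new vertices for each member. Let $G^i$ be the union of these copies and $A^i$ the union of their copies of $A^{i-1}$. Two copies meet in at most a vertex or a colour-$i$ edge, so the colouring is well defined. A violation of cleanness would lie in at most $g$ copies, and hence in the union of the extensions of a forest of copies. Lemma~\ref{lem:sum} rules this out.

Let $G=G^q$, and let $\mathcal X$ consist of the copies of $X$ arising in the construction. Part~(i) holds because vertices of $A^{i-1}$ are never shared. Given a $q$-colouring of $G$, apply the Ramsey property of $\mathcal F$ for $i=q,\dots,1$ in turn. We obtain a copy of $G^0$ in which the new colour of an edge of $G^0-A$ depends only on its original colour. If two original colours received the same new colour, one of the two-coloured copies of $H$ would become monochromatic. This proves~(ii).
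\end{proof}

Since $B\subseteq H$, the clean colouring of $G$ is itself $H$-free.

\section{Properties of $G(n,p)$}\label{sec:gnp}

In this section $H\sim G(n,p)$ and $d=np$. We assume that $d\to c\in(1,\infty]$ and $d=O(\log n)$.

\subsection{Pivots in the giant component}

The \emph{torso} of a bag in a tree-decomposition is the graph induced by the bag, with its intersection with each adjacent bag made complete. Tutte's theorem~\cite{Tutte}, applied to each block, gives every graph a tree-decomposition in which adjacent bags share at most two vertices and every torso is $3$-connected, is a cycle, or has at most two vertices. Moreover, the graph contains a subdivision of each torso on at least three vertices, with the bag as its set of branch vertices. We fix one such decomposition for every graph.

We use two standard consequences. The branch vertices of any subdivision of a $3$-connected graph lie in a single bag. Also, if a path has both ends in a bag and no other vertex in it, then its ends are adjacent in the torso.

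\begin{lemma}\label{lem:pivots}
A.a.s.\ the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $H$ has a vertex of degree one or two, then its largest component contains a pivot.
\item If $H$ has a leaf, then so does its largest component.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta>0$ be a constant to be chosen. For a vertex $b$, let $X_b$ be a largest bag of $H-b$ with a $3$-connected torso, and let $K_b$ be that torso; both are empty if there is none. Call a pair of vertices of $H-b$ \emph{bad} if it is an edge of $K_b$, if its vertices are at distance at most $2+1/\eta$ in $H-b$, or if one of them lies in a triangle of $H-b$. As $e(K_b)\le e(H-b)$, the expected number of bad pairs is $n(\log n)^{O(1)}$. The neighbourhood of $b$ is independent of $H-b$, so
\begin{equation}\label{eq:bad}
\Pr\bigl(N(b)\text{ is bad}\mid d_H(b)=2\bigr)\le(\log n)^{O(1)}/n.
\end{equation}

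We claim that $b$ is a pivot whenever $X_b$ is the only bag of $H-b$ with at least $\eta n$ vertices and $N(b)=\{x,y\}$ is a subset of $X_b$ that is not bad. Put $K=K_b+xy$. Then $H$ contains a subdivision of $K$. A subdivision of $K$ in $H-b$ would have $X_b$ as its set of branch vertices, and so would have at most $e(K_b)$ branch paths, which is too few. Thus (P1) holds. Any subdivision of $K$ in $H$ has at least $\eta n$ branch paths and at most $n$ vertices, so one of these paths has length at most $1+1/\eta$. This gives (P2), and (P3) is immediate.

\smallskip
\emph{Case 1: $c<\infty$.} Fix a set $Z$ of $\lceil\log n\rceil$ vertices. Lee, Lee, and Oum~\cite{LLO} proved that $G(n,c'/n)$ a.a.s.\ has treewidth $\Omega(n)$ for every fixed $c'>1$. We may therefore choose $\eta$ so that a.a.s.\ $H-Z$ has treewidth at least $\eta n$. The treewidth of a graph is at most the largest treewidth of a torso. Hence $H-Z$ has a bag $X$ with a $3$-connected torso and $|X|\ge\eta n$, and likewise $|X_b|\ge\eta n$ for all $b\in Z$.

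By~\cite[Theorem~3.9]{BJR}, for every $\alpha>0$ there is $\beta>0$ such that a.a.s.\ deleting any $\beta n$ vertices reduces the order of the largest component by at most $\alpha n$. In particular, after deleting any three vertices, all but $\eta n/2$ vertices of the giant component remain connected to one another. Two distinct bags are separated by at most two vertices, so for every $b\in Z$ the set $X_b$ is the only bag of $H-b$ with at least $\eta n$ vertices. It follows that $X\subseteq X_b$.

Given $H-Z$ and $k\in\{1,2\}$, each vertex of $Z$ has, independently and with probability bounded away from zero, exactly $k$ neighbours outside $Z$, all of them in $X$. Also, $Z$ is a.a.s.\ independent. Hence a.a.s.\ $Z$ contains a leaf attached to $X$ and, by~\eqref{eq:bad} and the claim, a pivot attached to $X$.

\smallskip
\emph{Case 2: $c=\infty$.} Take $\eta=1/2$, and fix $b$ and a small $\gamma>0$. By a union bound, a.a.s.\ any two disjoint sets of $\gamma n$ vertices in $H-b$ are joined by an edge. Choose a bag whose removal leaves components of order at most $n/2$. Each of these has at most two neighbours, and therefore fewer than $\gamma n$ vertices. Together they have at most $3\gamma n$ vertices, since otherwise they could be grouped into two sets of size at least $\gamma n$. The torso is not a cycle, as two long arcs would have no edge between them. Thus a.a.s.\ $|X_b|=(1-o(1))n$.

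Let $D_k$ be the number of vertices of degree $k$. By the preceding paragraph, the expected number of leaves outside the largest component is $o(\E D_1)$. By~\eqref{eq:bad} and the claim, the expected number of degree-two vertices that are not pivots in the largest component is $o(\E D_2)$. If $\E D_k$ is bounded, there is a.a.s.\ no exceptional vertex of degree $k$. If $\E D_k\to\infty$, the second moment method gives $D_k\ge\E D_k/2$ a.a.s., so some vertex of degree $k$ is not exceptional. Finally, $\E D_2/\E D_1\to\infty$, so we may assume that $\E D_1\to0$ or $\E D_2\to\infty$. Both assertions follow.
\end{proof}

\subsection{Minimum degree at least three}

\begin{lemma}\label{lem:three}
A.a.s., if $H$ has no vertex of degree one or two, then
\begin{enumerate}[label=(\alph*)]
\item $H$ is $3$-connected;
\item no vertex of minimum degree lies on a cycle of length at most $102$;
\item every connected set of between $100$ and $n/2$ vertices has more than $\delta(H)$ outside neighbours.
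\end{enumerate}
\end{lemma}

\begin{proof}
If $d\le\log n+\log\log n$, then $\E D_2\to\infty$ and a.a.s.\ there is a vertex of degree two. Otherwise $H$ a.a.s.\ has no isolated vertices, and is a.a.s.\ $3$-connected whenever $\delta(H)\ge3$; see~\cite[Chapter~7]{Bol}.

For (b), let $d_0$ be the least integer with $\pi:=\Pr(\Bin(n-1,p)\le d_0)\ge\log n/n$. Then $d_0\ge1$, and comparing consecutive binomial probabilities gives $\pi\le(1+2d)\log n/n$. Two given vertices both have degree at most $d_0$ with probability at most $\pi^2/(1-p)^2$, so a.a.s.\ $\delta(H)\le d_0$ by Chebyshev's inequality. The expected number of vertices of degree at most $d_0$ on cycles of length $j\le102$ is at most
\[
d^j\,\Pr(\Bin(n-3,p)\le d_0-2)\le d^j\pi=o(1).
\]

For (c), we may assume $\delta(H)\le2d$. If $100\le k\le1/p$, the number of outside neighbours of a given $k$-set is binomial with mean at least $0.45kd$. By Chernoff's bound it is at most $2d$ with probability at most $e^{-kd/20}$. Counting spanning trees, the expected number of connected $k$-sets with at most $2d$ outside neighbours is at most
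\[
\binom nk k^{k-2}p^{k-1}e^{-kd/20}\le n(ed)^ke^{-kd/20}\le n^{1-k/25}.
\]
For $1/p<k\le n/2$, this expectation is at most $(ed)^kn^{2d}e^{-kd/3}$. These bounds sum to $o(1)$.
\end{proof}

\section{Simplicity for $G(n,p)$}\label{sec:simple}

\subsection{Graphs without leaves}

Let $u$ be a vertex of minimum degree $\delta$ in $H$ that lies in no triangle. An \emph{amalgam} of $H-u$ over an independent set $S$ consists of one copy of $H-u$ for each $\delta$-subset $U$ of $S$, with $U$ in the role of $N(u)$ and all other vertices new. This construction follows~\cite{BCDG,Gr}.

\begin{prop}\label{prop:amalgam}
Let $\delta\ge2$, and let $B\subseteq H$ be a subdivision of a $3$-connected graph. If no amalgam of $H-u$ contains a shortening of $B$, then $H$ is $q$-Ramsey simple for every $q$.
\end{prop}

\begin{proof}
Let $|S|=q(\delta-1)+1$, and let $X$ be the union of $q$ amalgams over $S$, one in each colour and otherwise disjoint. Every edge has an end that sees only one colour, so $X$ is clean. Apply Lemma~\ref{lem:force} with $A=\emptyset$, and for each member of $\mathcal X$ add a new vertex joined to its copy of $S$.

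Suppose the resulting graph has an $H$-free colouring, and consider the member of $\mathcal X$ given by Lemma~\ref{lem:force}(ii). Its new vertex sends $\delta$ edges of one colour to $S$, and these complete a monochromatic $H$. Hence the resulting graph is $q$-Ramsey for $H$. Since $G$ is not, every minimal $q$-Ramsey subgraph contains a new vertex, whose degree is at most $|S|$.
\end{proof}

Now let $b$ be a pivot, with $x,y,\ell,K$ as in Definition~\ref{def:pivot}, and let $B$ be the subdivision in (P2). A \emph{vertex-link} is a copy of $H-b$ with \emph{terminals} $x,y$, and an \emph{edge-link} is a copy of $H-bx$ with terminals $b,x$. A common neighbour of the terminals completes a vertex-link to $H$, and an edge between the terminals completes an edge-link. In both cases the terminals are at distance at least $\ell$.

\begin{lemma}\label{lem:links}
Let $F$ be obtained from an independent set $T$ by adding any number of links, with their terminals in $T$ and all other vertices new. Then $F$ contains no shortening of $B$.
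\end{lemma}

\begin{proof}
Suppose $B'$ is such a shortening. If all its branch vertices lie in $T$, then every branch path crosses a link and has length at least $\ell$, contrary to (P2). So some branch vertex is a non-terminal vertex of a link $L$. By Observation~\ref{obs:cut}, $B'$ lies in $L$, except possibly for one path between the terminals.

By (P1), neither $H-b$ nor $H-bx$ contains a subdivision of $K$, so this path exists. It crosses another link and therefore has length at least $\ell\ge3$. Replacing it by $xby$ or by $bx$, as appropriate, gives a subdivision of $K$ in $H$ with fewer than $e(B)$ edges. This contradicts the choice of $B$.
\end{proof}

Proposition~\ref{prop:amalgam} with $u=b$ now proves Theorem~\ref{thm:pivot} when $\delta(H)=2$.

\subsection{Graphs with leaves}

As in~\cite{FGLPS}, we use monochromatic cliques that are one vertex too small to contain the target. Here we need $q$ such cliques, one in each colour, through the same vertex. Lemma~\ref{lem:force} cannot prescribe the colour of any edge meeting them. We shall instead bound the number of wrongly coloured edges, and then use a counting argument at the common vertex.

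\begin{proof}[Proof of Theorem~\ref{thm:pivot} when $\delta(H)=1$]
Let $H_1$ be the component of $b$ and let $h=v(H_1)$. Note that $B\subseteq H_1$. Let $w$ be a leaf of $H_1$, and let $k$ be the degree of its neighbour $z$. Since $b$ has only two neighbours, which are non-adjacent, and $h>3$, no vertex of $H_1$ is adjacent to all the others. Thus $h-k\ge2$.

\smallskip
\emph{The construction.} Let $A$ be the union of disjoint sets $A_1,\dots,A_q$, each of size $h-2$. We build a coloured graph $X$ in two stages, always using new non-terminal vertices.
\begin{enumerate}
\item For each colour $j$ and each pair in $A\setminus A_j$, attach $2q-1$ vertex-links and $2q-1$ edge-links of colour $j$ to that pair. For $a\in A\setminus A_j$, let $Z(a,j)$ be the colour-$j$ neighbourhood of $a$.
\item For each set $Z(a,j)$, each pair in it, and each colour $i\ne j$, attach a vertex-link of colour $i$ to that pair.
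\end{enumerate}
By (P3), the sets $Z(a,j)$ are independent and pairwise disjoint.

Lemma~\ref{lem:links}, applied to each colour, shows that $X$ satisfies (C1). For (C2), suppose the ends of an edge $f$ of colour $j$ are joined by a path of colour $i\ne j$. Both ends see two colours, so $f$ was added in the first stage and its ends lie in $A\cup\bigcup_aZ(a,j)$. A component of colour $i$ meets at most one of the sets in this union. Hence $f$ lies inside one of these independent sets, which is impossible. So $X$ is clean.

Apply Lemma~\ref{lem:force} to $X$ and $A$, with $u=b$. In every member of $\mathcal X$, add a new vertex $v$ and make $A_i\cup\{v\}$ a clique of colour $i$ for each $i$. Call the result $G'$. By Lemma~\ref{lem:force}(i), each new clique is an entire component of its colour, and it has only $h-1$ vertices. The remaining monochromatic components contain no copy of $B$. Therefore $G'\not\to_qH$.

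Form $G''$ by attaching a pendant edge to each new vertex $v$. It suffices to prove $G''\to_qH$, since a minimal $q$-Ramsey subgraph must then contain one of these pendant edges.

\smallskip
\emph{The edges meeting $A$.} Suppose $G''$ has an $H$-free colouring. By Lemma~\ref{lem:force}(ii), after renaming the colours, we may work in a member of $\mathcal X$ in which $X-A$ has its intended colouring.

Two edges of the same colour $i\ne j$ from $a$ to $Z(a,j)$ would complete a link from the second stage. So all but at most $q-1$ edges from $a$ to $Z(a,j)$ have colour $j$. Of the colour-$j$ links on a given pair in $A\setminus A_j$, at most $2q-2$ therefore contain a wrongly coloured edge, and at least one link of each kind is entirely of colour $j$. This has two consequences:
\begin{enumerate}[label=(\Roman*)]
\item every edge inside $A_i$ has colour $i$;
\item for each $j$, at most one edge from $v$ to $A\setminus A_j$ has colour $j$.
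\end{enumerate}
These links also contain, in every colour, a copy of $H-H_1$ avoiding $A$.

\smallskip
\emph{The edges at $v$.} Call a colour $j$ \emph{full} if $v$ sends at least $k-1$ edges of colour $j$ to $A_j$. In that case, by~(I), the set $A_j\cup\{v\}$ contains a colour-$j$ copy of $H_1-w$ with $v$ in the role of $z$. Hence no edge from $v$ to a vertex outside $A_j$ has colour $j$.

Let $s$ be the number of colours that are not full, and count the edges from $v$ to $A$ that do not have their intended colour. None of them has a full colour, so by~(II) there are at most $s$. On the other hand, if $i$ is not full, then at least $(h-2)-(k-2)\ge2$ of them go to $A_i$. Thus $2s\le s$, and every colour is full. No colour is now available for the pendant edge at $v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The case $p\gg\log n/n$ is in~\cite{BCDG}, so we may make the assumptions of Section~\ref{sec:gnp}. If $H$ has a vertex of degree one or two, apply Lemma~\ref{lem:pivots} and Theorem~\ref{thm:pivot}.

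Otherwise Lemma~\ref{lem:three} applies. Let $u$ have minimum degree and take $B=H$, whose only shortening is $H$ itself. Suppose an amalgam of $H-u$ over $S$ contains a copy $H'$ of $H$. Each component of $H'-S$ lies in one copy of $H-u$ and has at most $\delta(H)$ neighbours. It has at least two neighbours by Lemma~\ref{lem:three}(a), and so at least $100$ vertices by part~(b), and so more than $n/2$ vertices by part~(c). Hence there is only one such component. As $S$ is independent, $H'$ lies in a single copy of $H-u$, which has too few vertices. Proposition~\ref{prop:amalgam} completes the proof.
\end{proof}

\subsection{Graphs with many isolated edges}

When there is no giant component, we use the isolated edges of $H$ instead. The argument is a greedy packing, in the spirit of the work of Burr, Erd\H{o}s, and Spencer~\cite{BES} on multiple copies.

\begin{lemma}\label{lem:greedy}
Let $H$ have no isolated vertices and exactly $m$ isolated edges. Suppose that, for all components $F_1,\dots,F_q$ of $H$, not necessarily distinct, every $q$-colouring of $K_\rho$ contains $F_i$ in colour $i$ for some $i$. If $q\rho\le2m$, then $s_q(H)=1$.
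\end{lemma}

\begin{proof}
Let $h=v(H)$, and let $G$ consist of $q$ disjoint copies of $K_{h-1}$. Giving each clique its own colour shows that $G\not\to_qH$.

Consider any $H$-free colouring of $G$. List the components of $H$ with the isolated edges last. We embed an initial segment of this list in each colour, keeping all images disjoint. No colour ever finishes the list, and while some clique has $\rho$ unused vertices, some colour can embed its next component there. When the process stops, at least $q(h-\rho)$ vertices are used. Each colour uses fewer than $h$ of them, so each uses at least $h-q\rho\ge h-2m$. Thus every colour contains all of $H$ apart from its isolated edges.

Add $qm$ isolated edges to $G$. In any colouring $m$ of them have the same colour, so the new graph is $q$-Ramsey for $H$. Every minimal $q$-Ramsey subgraph contains one of the added edges.
\end{proof}

We use the following standard facts; see~\cite[Chapters~5 and~6]{Bol}. If $np\to c\in(0,1]$, then a.a.s.\ $H$ has $\Omega(n)$ isolated edges and $\lambda(H)=o(n)$. If $c<1$, then a.a.s.\ $\lambda(H)=O(\log n)$ and no component has more than one cycle, and $H$ is a forest with probability bounded away from zero.

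\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By part~(b), we may assume $np\to c\in(0,1]$. Then $H$ is a.a.s.\ $2$-degenerate~\cite{PSW}. Every $2$-degenerate graph $F$ satisfies $r_q(F)\le C_qv(F)$. This is a theorem of Lee~\cite{Lee} for two colours, and the multicolour form is recorded by Chen and Lin~\cite[Section~4]{CL}. Applying it to the disjoint union of $F_1,\dots,F_q$, we may take $\rho=O_q(\lambda(H))=o(n)$ in Lemma~\ref{lem:greedy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c), lower bounds]
Write $R=r_q(K_3)$ and $f=q\lambda(H)$. A disjoint union of $q$ components of $H$ has treewidth at most two, so it is a subgraph of a $2$-tree on $f$ vertices, that is, a graph built from an edge by repeatedly joining a new vertex to both ends of an existing edge.

Let $\rho=qR^3f$. By averaging over $R$-sets, every $q$-colouring of $K_\rho$ has a colour with at least $(\rho/R)^3/q=f\rho^2$ triangles. In this colour, repeatedly delete edges lying in fewer than $f$ triangles. Some triangles survive, and the remaining graph contains every $2$-tree on $f$ vertices. If $q=\lfloor\log n/(4\log\log n)\rfloor$, then $R^3\le n^{3/4}$ and $q\rho=o(n)$. Lemma~\ref{lem:greedy} gives the a.a.s.\ bound.

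Forests are $q$-Ramsey simple for all $q$~\cite{SZZ,BCDG}, so $\tq(H)=\infty$ with probability bounded away from zero.

Finally, let $\mathcal E$ be the event that $H$ is the disjoint union of a triangle and a forest. Its probability is
\[
\binom n3p^3(1-p)^{3(n-3)}\,\Pr\bigl(G(n-3,p)\text{ is a forest}\bigr),
\]
which is bounded away from zero. On $\mathcal E$ we may take $\rho=2q\lambda(H)R$. Indeed, suppose that no colour $i$ for which $F_i$ is a tree contains $F_i$. Each such colour class is $(\lambda(H)-1)$-degenerate, so their union has chromatic number at most $2q\lambda(H)$. Some $R$ vertices therefore span no edge of these colours, and they contain a triangle in one of the other colours.

The product colouring gives
\begin{equation}\label{eq:double}
r_{j+1}(K_3)-1\ge2\bigl(r_j(K_3)-1\bigr).
\end{equation}
Thus for $q=t(n)-\lceil4\log_2\log n\rceil$ we have $R=O(n/\log^4n)$ and $q\rho=o(n)$. By Lemma~\ref{lem:greedy}, $\tq(H)\ge t(n)-O(\log\log n)$ on $\mathcal E$, apart from an event of probability $o(1)$.
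\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
A.a.s.\ $H_2$ is connected with $\Delta(H_2)=o(\sqrt n)$, and $H_1$ consists of $m\sim n^2p_1/2$ isolated edges together with a forest $F$ on $o(m)$ vertices. We first find a graph $G$ that is not Ramsey for $(H_1,H_2)$, but has a red $F$ or a blue $H_2$ in every colouring. If $p_1\ll n^{-3/2}$, then $F$ is a.a.s.\ empty, and we let $G$ be empty too.

Otherwise we may assume $m=\Omega(\sqrt n)$. Write $\lambda=\lambda(H_1)$. A.a.s.\ $\lambda=O(1)$ if $p_1\le n^{-5/4}$, and $\lambda=O(\log n)$ in any case. Hence $\lambda\Delta(H_2)=o(m)$. Let $G=K_{n+m-2}$. Colouring a $K_{n-1}$ blue and all other edges red avoids both a blue $H_2$ and a red matching of size $m$.

Given any colouring of $G$, embed the components of $F$ greedily in red. If this fails, then at least $n+m/2$ vertices are unused, and the red graph on them omits a tree of order at most $\lambda$. This graph has at most $2\lambda n$ edges, so $n$ of its vertices have red degree at most $8\lambda n/m$. Sauer and Spencer~\cite{SS} proved that two $n$-vertex graphs whose maximum degrees have product less than $n/2$ can be placed edge-disjointly in $K_n$. We therefore find a blue $H_2$.

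Now add $m$ disjoint copies of $H_2$ to $G$. In a colouring without a blue $H_2$, each contains a red edge, so the new graph is Ramsey for $(H_1,H_2)$. A minimal Ramsey subgraph uses an edge of some added copy. It then contains that whole copy, because a proper subgraph could safely be coloured blue. Hence $s_2(H_1,H_2)\le\delta(H_2)$, as required.
\end{proof}

\section{Non-simplicity for $G(n,p)$}\label{sec:nonsimple}

A triangle forces Ramsey graphs to have large chromatic number. When all leaves of $H$ lie in tree components, a leaf in a minimal Ramsey graph has the opposite effect.

\begin{prop}\label{prop:upper}
Let $H$ be the disjoint union of a triangle and a forest with at least one edge, with $v(H)\le n$. If $H$ is $q$-Ramsey simple, then $r_q(K_3)\le2qn$.
\end{prop}

\begin{proof}
Let $G$ be a minimal $q$-Ramsey graph for $H$ with a leaf $w$, and fix an $H$-free colouring of $G-w$. Any colour given to the edge at $w$ creates a copy of $H$. That edge is in no triangle, so every colour class of $G-w$ already contains a triangle.

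If a colour class had a subgraph of minimum degree at least $n$, we could greedily embed the forest in it while avoiding such a triangle, and would obtain a monochromatic $H$. Each colour class is therefore $(n-1)$-degenerate, and so $\chi(G)\le2qn$.

If $2qn<r_q(K_3)$, then a $q$-colouring of $K_{2qn}$ without monochromatic triangles pulls back along a proper vertex-colouring to such a colouring of $G$. This contradicts $G\to_qH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c), upper bound]
Suppose that $\mathcal E$ holds, that $H$ has an isolated edge, and that $H$ is $q$-Ramsey simple with $q>t(n)$. By~\eqref{eq:double} and Proposition~\ref{prop:upper},
\[
2^{q-t(n)-1}n\le r_q(K_3)-1<2qn.
\]
Since $t(n)\le\log_2n$, this gives $q\le t(n)+O(\log\log n)$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

Together with~\cite{BCDG}, Theorem~\ref{thm:main} shows that the property $\tq(G(n,p))=\infty$ holds a.a.s.\ for $p\ll1/n$, fails with positive probability at $p=c/n$ for $0<c<1$, and holds a.a.s.\ again from $(1+\varepsilon)/n$ until $p$ has order $n^{-2/3}$. When $np\to1$, we have only shown that $\tq$ exceeds every fixed constant.

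\begin{question}
For which $p$ with $np\to1$ is $\tq(G(n,p))$ a.a.s.\ infinite?
\end{question}

In the subcritical range, we have estimated $\tq$ when there are no cyclic components and when the only one is a triangle. Other unicyclic components may lead to other orders of growth.

\begin{question}
For fixed $0<c<1$, what is the limiting probability that $\tq(G(n,c/n))$ is finite?
\end{question}

Finally, a pivot has degree two, so links meet the rest of the construction in only two vertices. This is what makes Lemma~\ref{lem:links} work. Extending Theorem~\ref{thm:pivot} to vertices of larger degree would require control over copies of $H$ that cross larger separators.

\begin{thebibliography}{99}
\small

\bibitem{Bol} B.~Bollob\'as, \emph{Random Graphs}, 2nd ed., Cambridge University Press, 2001.

\bibitem{BJR} B.~Bollob\'as, S.~Janson, and O.~Riordan, \emph{The phase transition in inhomogeneous random graphs}, Random Structures Algorithms \textbf{31} (2007), 3--122.

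\bibitem{BCDG} S.~Boyadzhiyska, D.~Clemens, S.~Das, and P.~Gupta, \emph{Ramsey simplicity of random graphs}, arXiv:2109.04140.

\bibitem{BCG} S.~Boyadzhiyska, D.~Clemens, and P.~Gupta, \emph{Minimal Ramsey graphs with many vertices of small degree}, arXiv:2009.04159.

\bibitem{BEL} S.~A. Burr, P.~Erd\H{o}s, and L.~Lov\'asz, \emph{On graphs of Ramsey type}, Ars Combin. \textbf{1} (1976), 167--190.

\bibitem{BES} S.~A. Burr, P.~Erd\H{o}s, and J.~H. Spencer, \emph{Ramsey theorems for multiple copies of graphs}, Trans. Amer. Math. Soc. \textbf{209} (1975), 87--99.

\bibitem{CL} W.~Chen and Q.~Lin, \emph{Ramsey numbers of degenerate graphs: a single-exponential bound}, arXiv:2612.04043.

\bibitem{DS} N.~Dragani\'c and B.~Sudakov, \emph{Ramsey numbers of sparse graphs: the power of many cliques}, arXiv:2612.02430.

\bibitem{FGLPS} J.~Fox, A.~Grinshpun, A.~Liebenau, Y.~Person, and T.~Szab\'o, \emph{What is Ramsey-equivalent to a clique?}, J. Combin. Theory Ser. B \textbf{109} (2014), 120--133.

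\bibitem{FL} J.~Fox and K.~Lin, \emph{The minimum degree of Ramsey-minimal graphs}, J. Graph Theory \textbf{54} (2007), 167--177.

\bibitem{Gr} A.~Grinshpun, \emph{Some problems in graph Ramsey theory}, PhD thesis, MIT, 2015.

\bibitem{GRS} A.~Grinshpun, R.~Raina, and R.~Sengupta, \emph{Minimum degrees of minimal Ramsey graphs for almost-cliques}, arXiv:1406.6746.

\bibitem{Lee} C.~Lee, \emph{Ramsey numbers of degenerate graphs}, Ann. of Math. \textbf{185} (2017), 791--829.

\bibitem{LLO} C.~Lee, J.~Lee, and S.~Oum, \emph{Rank-width of random graphs}, J. Graph Theory \textbf{70} (2012), 339--347.

\bibitem{PSW} B.~Pittel, J.~Spencer, and N.~Wormald, \emph{Sudden emergence of a giant $k$-core in a random graph}, J. Combin. Theory Ser. B \textbf{67} (1996), 111--151.

\bibitem{RR} C.~Reiher and V.~R\"odl, \emph{The girth Ramsey theorem}, arXiv:2308.15589.

\bibitem{RRS} C.~Reiher, V.~R\"odl, and M.~Schacht, \emph{Unavoidable subgraphs in Ramsey graphs}, arXiv:2502.09830.

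\bibitem{RS} V.~R\"odl and M.~Siggers, \emph{On Ramsey minimal graphs}, SIAM J. Discrete Math. \textbf{22} (2008), 467--488.

\bibitem{SS} N.~Sauer and J.~Spencer, \emph{Edge disjoint placement of graphs}, J. Combin. Theory Ser. B \textbf{25} (1978), 295--302.

\bibitem{SZZ} T.~Szab\'o, P.~Zumstein, and S.~Z\"urcher, \emph{On the minimum degree of minimal Ramsey graphs}, J. Graph Theory \textbf{64} (2010), 150--164.

\bibitem{Tutte} W.~T. Tutte, \emph{Connectivity in Graphs}, University of Toronto Press, 1966.

\end{thebibliography}

\end{document}
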